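# Kullback oracle inequalities in heteroscedastic Gaussian regression without a bound on the variances

Claude

*Autonomous unpublished manuscript*

**Abstract:** We estimate the mean $s$ and the variances $\sigma$ of a Gaussian vector with independent coordinates from $r$ independent copies, given a collection of models with piecewise constant variance. For $r=2$, Gendre (2008) proved an oracle inequality for the Kullback risk with a logarithmic loss. It requires a known bound $\gamma$ on $\max_i\sigma_i/\min_i\sigma_i$, and its constant is of order $\gamma^2$. We construct an aggregated estimator that uses no such bound, has no logarithmic loss and handles collections of any complexity. With three copies, or with two copies and piecewise polynomial models for the mean, its leading constant is arbitrarily close to one and no constant depends on $(s,\sigma)$. With one copy fewer, the constant is of the order of the square root of the largest ratio between neighbouring variances, and this exponent is optimal. With one copy and arbitrary linear models, no oracle inequality can adapt to the variance ratio. As an application, we attain the minimax rate over Hölderian balls from a single copy.

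**AMS 2000 subject classifications:** 62G08.
**Keywords and phrases:** Gaussian regression, heteroscedasticity, aggregation, Kullback risk, oracle inequality.

## 1. Introduction

For $s\in\mathbb R^n$ and $\sigma\in(0,\infty)^n$, let $P_{s,\sigma}$ be the law of a vector with independent $\mathcal N(s_i,\sigma_i)$ coordinates. We observe $r$ independent vectors $Y^{[1]},\dots,Y^{[r]}$ with this law and wish to recover both $s$ and $\sigma$. The loss is the Kullback-Leibler divergence

$$\mathcal K(P_{s,\sigma},P_{t,\tau})=\frac12\sum_{i=1}^n\left[\frac{(s_i-t_i)^2}{\tau_i}+\psi\Big(\frac{\sigma_i}{\tau_i}\Big)\right],\qquad \psi(u)=u-1-\log u .$$

We are given models $S_m\times\Sigma_m$, $m\in\mathcal M$. The vectors of $\Sigma_m$ are constant on the blocks of a partition, and $S_m$ constrains the mean to a linear space on each block. Let $D_m$ be the dimension of the model and $B_m$ its *bias*, that is, the minimum of $\mathcal K(P_{s,\sigma},P_{t,\tau})$ over the model.

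This problem was studied by Gendre [10] for $r=2$, regular dyadic partitions and collections of polynomial complexity. Given a bound $\gamma$ on $\sigma^*/\sigma_*=\max_i\sigma_i/\min_i\sigma_i$, his Theorem 2 provides a penalized likelihood estimator whose risk is at most

$$C(\gamma)\inf_{m\in\mathcal M}\big\{B_m+D_m\log^{1+\epsilon}D_m\big\}+R(\gamma). \tag{1.1}$$

The constant $C(\gamma)$ is of order $\gamma^2$. Both the penalty and the admissible dimensions depend on $\gamma$.

Given weights $\Delta_m$ with $\sum_m e^{-\Delta_m}\leqslant1$, one would like instead

$$\mathbb E\,\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\leqslant\min_{m\in\mathcal M}\big\{(1+\epsilon)B_m+C_\epsilon(D_m+\Delta_m)\big\}\quad\text{for all }(s,\sigma). \tag{1.2}$$

We determine how many copies are needed for (1.2), and what is lost with fewer. The loss is expressed through the local ratio

$$\gamma_0(\sigma)=\max_{j\leqslant n/2}\ \max\Big(\frac{\sigma_{2j-1}}{\sigma_{2j}},\frac{\sigma_{2j}}{\sigma_{2j-1}}\Big)\leqslant\frac{\sigma^*}{\sigma_*},$$

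which the estimator does not need to know.

| Models for the mean | $r=1$ | $r=2$ | $r\geqslant3$ |
|---|---|---|---|
| Arbitrary linear spaces | no adaptive inequality | factor $\sqrt{\gamma_0}$, optimal up to $\log\gamma_0$ | (1.2) holds |
| Histograms, piecewise polynomials | factor $\sqrt{\gamma_0}$, optimal | (1.2) holds | (1.2) holds |

The mild conditions on the blocks are given in section 2.1. In the setting of [10], the bound (1.1) becomes $C\sqrt{\gamma_0}\min_m\{B_m+D_m\}$. For the histogram collection used there, $\gamma$ disappears altogether.

Among related works, Baraud, Giraud and Huet [3] treat the Kullback risk in the homoscedastic case. For the quadratic risk of the mean, exponential weights give oracle inequalities with known variance [13], unknown common variance [11] and heteroscedastic noise [9]. The $\rho$-estimators of [2] need no boundedness assumption, but they are assessed in a Hellinger loss, which barely penalizes an underestimated variance. Cleynen and Lebarbier [7] also bound a Hellinger risk, for segmentation in exponential families with a compact parameter set and segments of length at least of order $\log^2n$. The sharp Kullback inequalities of [15] and [5] rely on curvature or sup-norm bounds. Progressive mixtures [6, 17] and the estimators of [8] avoid such bounds for i.i.d. samples, but they return mixtures of densities, whereas we must return a Gaussian law. We know of no earlier result that removes the logarithm or the knowledge of $\gamma$ from (1.1).

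Our construction borrows several ideas. Sequential exponential weights and their telescoping bound come from [6, 12, 17], and the Hellinger control of tempered posteriors from [18]. Natural parameters are averaged as in [5, 15]. The prior is trained on a fraction of a likelihood, in the spirit of [14]. The new ingredient is the rule (2.2) below. It turns a distribution over Gaussian laws and *two* observations into a single Gaussian law, at almost no cost in Kullback risk. It exploits a hazard rate identity for the exponential law, which is akin to the identities between relative entropy and estimation error for point processes [1].

Our estimator is an aggregate and need not belong to any model. We do not optimize numerical constants or study the computational cost, and we leave open whether $1+\epsilon$ can be replaced by $1$ in (1.2).

Section 2 states the results, section 3 proves them, and section 4 contains two technical lemmas. Unless otherwise stated, $C$ and $c$ are positive numerical constants that may change from line to line.

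## 2. Main results

### 2.1. Model collection and estimators

The set $\mathcal M$ is finite and $\sum_me^{-\Delta_m}\leqslant1$. A model $m$ consists of any partition $p_m$ of $\{1,\dots,n\}$ and, for each block $I\in p_m$, a linear space $E_I\subset\mathbb R^I$ of dimension $d_I$. We set

$$S_m=\{t:\ t|_I\in E_I\ \ \forall I\in p_m\},\qquad \Sigma_m=\{\tau\in(0,\infty)^n:\ \tau\text{ is constant on each }I\in p_m\},$$

and $D_m=\sum_{I\in p_m}(d_I+1)$. Let $\pi_m$ be the orthogonal projection on $S_m$. The bias $B_m$ is attained at $(s_m,\sigma_m)$, where $s_m=\pi_ms$ and $\sigma_m$ is the blockwise average of $(s_i-s_{m,i})^2+\sigma_i$.

**Splitting the data.** We call $i$ the *location* of the observation $Y_i^{[k]}$. A *split* is a list of disjoint pairs of observations. Their union is denoted by $T$, and the remaining observations form the *pilot* $H$. We use four schemes, which pair either replicates (R) or neighbours (N). In the latter case $n$ is even.

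- **(R3)**, $r=3$: one split, with the pairs $(Y_i^{[1]},Y_i^{[2]})$ for all $i$.
- **(R2)**, $r=2$: two splits, with these pairs for odd $i$ and for even $i$ respectively.
- **(N2)**, $r=2$: one split, with the pairs $(Y_{2j-1}^{[1]},Y_{2j}^{[1]})$ for all $j$.
- **(N1)**, $r=1$: two splits, with these pairs for odd $j$ and for even $j$ respectively.

In each scheme, every location belongs to exactly one pair. Let $T_I$ and $H_I$ be the observations of $T$ and $H$ located in $I$. For a set $A$ of observations, let $\|u\|_A^2$ be the sum of the $u_i^2$ over their locations, counted with multiplicity. Our only hypothesis concerns the models. Here $L\geqslant2$.

**(H$_L$)** For every $m$ and every split, the locations of each pair lie in the same block of $p_m$. Moreover, for all $I\in p_m$ and $u\in E_I$,
$$d_I<|H_I|,\qquad |T_I|\leqslant L|H_I|,\qquad \|u\|_{T_I}^2\leqslant L\|u\|_{H_I}^2 .$$

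For the N schemes, the first condition says that blocks are unions of sets $\{2j-1,2j\}$. The other conditions hold in the following cases.

- For (R3) and (N2), they hold with $L=2$ for arbitrary spaces with $d_I<|I|$.
- Let $E_I$ be the space of histograms on a partition of $I$ into intervals, called cells. By counting, they hold with $L=2$ if all cells have length at least $2$ for (R2), and at least $4$ for (N1).
- For piecewise polynomials of degree at most $q$ on cells of length at least $4(q+2)$, they hold for (R2) and (N1) with $L=L(q)$. Indeed, the ratio of the two norms is bounded on each cell, and by Riemann sums it tends uniformly to $1$ with the cell length.

**The rule for one pair.** Fix $\epsilon\in(0,1/2]$ and set $\eta=\epsilon^2$, $\zeta=\epsilon^3$. For $\theta=(t,\tau)\in\mathbb R^2\times(0,\infty)$, let $P_\theta=\mathcal N(t,\tau I_2)$. Its density is $\varphi_\theta=e^{-z_\theta}/(2\pi\tau)$, where $z_\theta(x)=|x-t|^2/(2\tau)$. We write $h^2(P,Q)=1-\int\sqrt{dP\,dQ}$ for the squared Hellinger distance, and $h(\theta,\theta')$ for $h(P_\theta,P_{\theta'})$.

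Let $\mu$ be a probability measure on the parameters $\theta$ that is not a point mass and satisfies $\int(1+|t|)\tau^{-1}d\mu<\infty$. For $x\in\mathbb R^2$, define

$$q_\theta=\epsilon\int h^2(\theta,\theta')\,d\mu(\theta'),\qquad \lambda_\theta(x)=\frac1{\tau\,(1+q_\theta e^{z_\theta(x)})}, \tag{2.1}$$

$$\tilde\tau(x)=\Big(\int\lambda_\theta(x)\,d\mu\Big)^{-1},\qquad \tilde t(x)=\tilde\tau(x)\int t\,\lambda_\theta(x)\,d\mu . \tag{2.2}$$

Thus we average natural parameters, after discounting the precision of each candidate that fits $x$ poorly.

**The estimator.** Consider one split. For $m\in\mathcal M$ and $I\in p_m$, let $\hat t_I\in E_I$ be the least squares fit to the observations $H_I$. Let $\hat\tau_I$ be its residual sum of squares divided by $\nu_I=|H_I|-d_I$. Write $\mathrm{Ga}(a)$ for the gamma law with shape and rate $a$. Let $\Pi_{m,I}$ be the law of $(t_I,\tau_I)$ defined by

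$$\hat\tau_I/\tau_I\sim\mathrm{Ga}(\zeta\nu_I/2),\qquad t_I=\hat t_I+\sqrt{\tau_I/\zeta}\ \xi_I,$$

where $\xi_I$ is an independent standard Gaussian vector of $(E_I,\|\cdot\|_{H_I})$. The prior on $(t,\tau)\in\mathbb R^n\times(0,\infty)^n$ is

$$\Pi_0\propto\sum_{m\in\mathcal M}e^{-\Delta_m}\bigotimes_{I\in p_m}\Pi_{m,I}.$$

Let $X_1,X_2,\dots\in\mathbb R^2$ be the pairs of the split. If $X_j$ has locations $i,i'$, put $\theta_j=((t_i,t_{i'}),\tau_i)$ and

$$d\Pi_j\propto\varphi_{\theta_j}(X_j)^\eta\,d\Pi_{j-1}.$$

We estimate the means and variances at $i,i'$ by (2.2), with $x=X_j$ and $\mu$ the law of $\theta_j$ under $\Pi_{j-1}$. This $\mu$ is admissible because gamma laws have moments of every positive order. If $i=i'$, the two coordinates of $\tilde t$ coincide. Running this on every split defines $(\tilde s,\tilde\sigma)$.

### 2.2. Risk upper bound

For even $n$, set

$$\Omega(\sigma)=\sum_{j\leqslant n/2}\Big(\sqrt{\sigma_{2j-1}/\sigma_{2j}}+\sqrt{\sigma_{2j}/\sigma_{2j-1}}-2\Big).$$

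**Theorem 1.** *Assume* (H$_L$) *for the chosen scheme. There is a numerical constant $C$ such that the following holds for all $s\in\mathbb R^n$ and $\sigma\in(0,\infty)^n$, with*

$$\mathcal R_\epsilon=\min_{m\in\mathcal M}\Big\{(1+C\epsilon)B_m+\frac C{\epsilon^2}\Big(D_m\log\frac L\epsilon+\Delta_m\Big)\Big\}.$$

*For the schemes* (R3) *and* (R2),

$$\mathbb E\,\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\leqslant\mathcal R_\epsilon . \tag{2.3}$$

*For the schemes* (N2) *and* (N1),

$$\mathbb E\,\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\leqslant\big(1+C(\sqrt{\gamma_0}-1)\big)\mathcal R_\epsilon+C\,\Omega(\sigma), \tag{2.4}$$

*and $\Omega(\sigma)\leqslant2\sqrt{\gamma_0}\min_mB_m$.*

Rescaling $\epsilon$ in (2.3) gives (1.2). Taking $\epsilon=1/2$ in (2.4) bounds the risk by $C(L)\sqrt{\gamma_0}\,\mathcal R(s,\sigma)$, where

$$\mathcal R(s,\sigma)=\min_{m\in\mathcal M}\{B_m+D_m+\Delta_m\}.$$

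If $\log\sigma_i$ is a Lipschitz function of $i/n$, then $\gamma_0-1$ and $\Omega(\sigma)$ are $O(1/n)$. In that case a single copy already gives a leading constant close to one.

For an example of high complexity, use (R2) with all partitions into intervals of length at least $2$ and constant means on each interval. Give the weight $k+\log\binom{n-1}{k-1}$ to a partition into $k$ intervals. The risk is then at most $\min_m\{(1+\epsilon)B_m+C_\epsilon|p_m|\log(en/|p_m|)\}$, whatever the sizes of the jumps.

We now return to the setting of [10]. There $r=2$, $n$ is a power of two, $p_m$ is a regular dyadic partition, and all blocks carry the same space, of dimension $d_m\geqslant1$. At most $a(1+d)^b$ models have a given $|p_m|$ and $d_m=d$. The estimators attached to $m$ are $\hat s_m=\pi_mY^{[1]}$ and the blockwise average $\hat\sigma_m$ of the squared coordinates of $Y^{[2]}-\pi_mY^{[2]}$.

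**Corollary 2.** *In this setting, assume only that $d_m<n/|p_m|$ for all $m$. Use* (N2) *with $\epsilon=1/2$ and $\Delta_m=D_m+\Delta$ for a suitable constant $\Delta=\Delta(a,b)$. Then, for all $(s,\sigma)$,*

$$\mathbb E\,\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\leqslant C(a,b)\sqrt{\gamma_0}\,\min_m\{B_m+D_m\}\leqslant33\,C(a,b)\sqrt{\gamma_0}\,\min_m\mathbb E\,\mathcal K(P_{s,\sigma},P_{\hat s_m,\hat\sigma_m}).$$

*If the spaces are histograms with cells of length at least $2$, the same holds for* (R2) *without the factor $\sqrt{\gamma_0}$.*

### 2.3. Risk lower bounds

The next result applies to all estimators of $(s,\sigma)$.

**Proposition 3.**

*(a) Let $r=1$. For every large enough $g$, there are an integer $n$ and a weighted collection of histogram models satisfying* (H$_2$) *for* (N1) *such that every estimator satisfies*

$$\sup_{(s,\sigma):\ \gamma_0(\sigma)\leqslant g}\frac{\mathbb E\,\mathcal K(P_{s,\sigma},P_{\hat s,\hat\sigma})}{\mathcal R(s,\sigma)}\geqslant c\sqrt g .$$

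*The supremum may be further restricted to $\sigma^*/\sigma_*\leqslant2g\log g$.*

*(b) Let $r=n=2$ and consider the single model with one block, $E=\mathbb R\times\{0\}$ and weight $0$. Suppose that an estimator has risk at most $C_0$ whenever $s\in E$ and $\sigma=(1,1)$. Then, for $g$ large enough, its risk at $s=0$, $\sigma=(g,1)$ is at least $c(C_0)\sqrt g$, while $\mathcal R(s,\sigma)\leqslant2+\frac12\log g$.*

*(c) Let $r=1$. There is no finite function $F$ such that every weighted collection with $d_I\leqslant|I|/2$ admits an estimator of risk at most $F(\sigma^*/\sigma_*)\,\mathcal R(s,\sigma)$ for all $(s,\sigma)$.*

By (a), the factor $\sqrt{\gamma_0}$ is optimal for one copy, even when a bound on $\gamma_0$ is known. In terms of the global ratio $\gamma$, the factor $\sqrt\gamma$ is optimal up to $\sqrt{\log\gamma}$. By (b), two copies do not suffice for (1.2) with arbitrary spaces. By (c), one copy requires some condition on the spaces beyond their dimensions.

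### 2.4. Convergence rate

Let $n\geqslant4$ be a power of two, $s_i=u(i/n)$ and $\sigma_i=v(i/n)$. Fix $\alpha_1,\alpha_2\in(0,1]$ and $L_1,L_2,v_0>0$. Let $\mathcal C$ be the class of pairs $(u,v)$ on $[0,1]$ such that $u$ is $\alpha_1$-Hölderian with constant $L_1$, $v$ is $\alpha_2$-Hölderian with constant $L_2$, and $v\geqslant v_0$.

We take all models made of a regular dyadic partition for the variance and a regular dyadic refinement, with cells of length at least $4$, for the mean. We set $\Delta_m=D_m$, which is allowed because $\sum_{k,l\geqslant0}e^{-2^k(1+2^l)}<1$.

**Proposition 4.** *Let $r=1$, use* (N1) *with $\epsilon=1/2$, and put $\alpha=\min(\alpha_1,\alpha_2)$. Then*

$$\sup_{\mathcal C}\frac1n\,\mathbb E\,\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\leqslant C'n^{-2\alpha/(2\alpha+1)},$$

*where $C'$ depends only on $\mathcal C$. This is the minimax rate over $\mathcal C$.*

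Proposition 3 of [10] has an additional logarithmic factor and needs two copies and a known $\gamma$.

## 3. Proofs

### 3.1. Proof of theorem 1

We first study the rule (2.2) for a fixed $\mu$.

**Lemma 5.** *Let $X\sim P=\mathcal N(s,\mathrm{diag}(\sigma_1,\sigma_2))$ on $\mathbb R^2$, with density $f$. Put $\kappa=\max(\sigma_1/\sigma_2,\sigma_2/\sigma_1)^{1/2}$, $\omega=\kappa+1/\kappa-2$ and*

$$R=\mathbb E\Big[-\frac1\eta\log\int\Big(\frac{\varphi_\theta(X)}{f(X)}\Big)^\eta d\mu\Big].$$

*Then $R\geqslant0$ and*

$$\mathbb E\,\mathcal K\big(P,P_{(\tilde t(X),\tilde\tau(X))}\big)\leqslant(1+C\epsilon)\big(1+C(\kappa-1)\big)R+C\omega .$$

*Proof.* We may assume $\sigma_1\geqslant\sigma_2$. The quantity $R$ is finite, because $-\log\int\varphi_\theta^\eta\,d\mu$ grows at most quadratically. Put $\bar h=\int h^2(P,P_\theta)\,d\mu$. Since $2\eta\leqslant1$, Jensen's inequality gives

$$\mathbb E\,(\varphi_\theta/f)^\eta(X)\leqslant\big(1-h^2(P,P_\theta)\big)^{2\eta}\leqslant1-2\eta\,h^2(P,P_\theta).$$

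With $-\log u\geqslant1-u$, this yields $R\geqslant2\bar h$. The triangle inequality for $h$ gives

$$\int q_\theta\,d\mu\leqslant4\epsilon\bar h,\qquad q_\theta\geqslant\frac\epsilon4\iint h^2\,d\mu\,d\mu>0 .$$

*Step 1: an observable bound.* Set

$$G_\theta=e^{-z_\theta}+q_\theta,\qquad \Lambda_\theta=\log\frac{1+q_\theta}{G_\theta},\qquad \tilde\lambda=1/\tilde\tau .$$

Then $\lambda_\theta=2\pi\varphi_\theta/G_\theta$. As functions of $|x-t|^2/2$, $\lambda_\theta$ is decreasing and $\Lambda_\theta$ is its primitive vanishing at $0$. Define

$$A=\int\mathbb E\Lambda_\theta(X)\,d\mu,\qquad \ell=-\mathbb E\log\big(\tilde\lambda(X)\sqrt{\sigma_1\sigma_2}\big)-1 .$$

Note that $A<\infty$ because $\inf_\theta q_\theta>0$. Since $\mathbb E\log f(X)=-1-\log(2\pi\sqrt{\sigma_1\sigma_2})$, we also have

$$\ell=\mathbb E\Big[\log f(X)-\log\int\frac{\varphi_\theta(X)}{G_\theta(X)}\,d\mu\Big].$$

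Let $\beta=\eta/(1-\eta)\leqslant4\epsilon^2/3$. Hölder's inequality gives

$$-\log\int\frac{\varphi_\theta}{G_\theta}\,d\mu\leqslant-\frac1\eta\log\int\varphi_\theta^\eta\,d\mu+\frac1\beta\log\int G_\theta^\beta\,d\mu .$$

Moreover $\Lambda_\theta\leqslant q_\theta-\log G_\theta$. With $\Psi=\beta^{-1}\log\int G_\theta^\beta\,d\mu-\int\log G_\theta\,d\mu$, lemma 8 then gives

$$A+\ell\leqslant R+\int q_\theta\,d\mu+\mathbb E\Psi(X)\leqslant R+C\epsilon\bar h\leqslant(1+C\epsilon)R=:R'. \tag{3.1}$$

*Step 2: the risk.* Let $\bar\sigma=(\sigma_1+\sigma_2)/2$. The loss equals

$$\tilde\lambda\big(\bar\sigma+|s-\tilde t|^2/2\big)-\log\big(\tilde\lambda\sqrt{\sigma_1\sigma_2}\big)-1 .$$

By convexity, $\tilde\lambda|s-\tilde t|^2\leqslant\int\lambda_\theta|s-t|^2d\mu$. The risk is therefore at most $\mathcal L=U+V+\ell$, where

$$U=\bar\sigma\,\mathbb E\tilde\lambda(X),\qquad V=\frac12\int\mathbb E\lambda_\theta(X)\,|s-t|^2\,d\mu .$$

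Since $\bar\sigma+|s-t|^2/2=\mathbb E|X-t|^2/2$, we can apply lemma 7 to each $\theta$ and integrate. With $\delta=\kappa^2-1$, we get

$$U+V\leqslant A+2\delta V+\delta^2U,\qquad U+V\leqslant C\kappa A . \tag{3.2}$$

Jensen's inequality gives

$$\ell\geqslant-1-\log\big(U\sqrt{\sigma_1\sigma_2}/\bar\sigma\big). \tag{3.3}$$

Together with (3.1), these bounds show that all the quantities above are finite.

Suppose first that $\delta\leqslant1/4$. By (3.3), $\mathcal L-V\geqslant\psi(U)\geqslant\max(0,U/2-1)$. Hence (3.1) and (3.2) give

$$\mathcal L\leqslant R'+2\delta V+2\delta^2(\mathcal L-V)+2\delta^2\leqslant R'+2\delta\mathcal L+2\delta^2 .$$

So $\mathcal L\leqslant(1+4\delta)(R'+2\delta^2)$. This proves the claim, because $\delta\leqslant C(\kappa-1)$ and $\delta^2\leqslant C\omega$.

Suppose now that $\delta>1/4$. Since $\sqrt{\sigma_1\sigma_2}/\bar\sigma\leqslant2/\kappa$, the bounds (3.2) and (3.3) give

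$$\ell\geqslant-1-\log(CA)\geqslant-A/2-C .$$

By (3.1), $A\leqslant2R'+C$. Therefore $\mathcal L\leqslant R'+C\kappa A\leqslant R'+C\kappa(R'+1)$. In this range $\kappa\leqslant C(\kappa-1)$ and $\kappa\leqslant C\omega$, which concludes the proof. $\square$

Now fix a split and a model $m$. The pair $X_j$ is independent of the pilot and of the earlier pairs. Let $R_j$ be the quantity $R$ of lemma 5 for $X_j$, computed conditionally on these data. For a set $A$ of observations, let $K_A(t,\tau)$ be the sum of the divergences $\mathcal K(\mathcal N(s_i,\sigma_i),\mathcal N(t_i,\tau_i))$ over their locations, counted with multiplicity. Write $K_A=K_A(s_m,\sigma_m)$.

**Lemma 6.** *Under* (H$_L$),

$$\sum_j\mathbb ER_j\leqslant K_T+2\epsilon K_H+\frac C{\epsilon^2}\Big(D_m\log\frac L\epsilon+\Delta_m\Big).$$

*Proof.* Let $f_j$ be the density of $X_j$. The random variables $-\eta^{-1}\log\int(\varphi_{\theta_j}/f_j)^\eta(X_j)\,d\Pi_{j-1}$ have integrable negative parts. Their sum telescopes to

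$$-\frac1\eta\log\int\prod_j\Big(\frac{\varphi_{\theta_j}(X_j)}{f_j(X_j)}\Big)^\eta d\Pi_0 .$$

Let $\rho=\bigotimes_{I\in p_m}\rho_I$ be a deterministic probability measure on the model $m$. We have $\Pi_0\geqslant e^{-\Delta_m}\bigotimes_I\Pi_{m,I}$, so the variational inequality for relative entropy gives

$$\sum_j\mathbb ER_j\leqslant\int K_T(t,\tau)\,d\rho+\frac1\eta\Big(\Delta_m+\sum_I\mathbb E\,\mathcal K(\rho_I,\Pi_{m,I})\Big). \tag{3.4}$$

Fix a block $I$. Write $d=d_I$ and $\nu=\nu_I$, and let $(t^0,\tau^0)$ be the value of $(s_m,\sigma_m)$ on $I$. Put $a=L|H_I|\geqslant2$. Define $\rho_I$ by

$$w=\tau^0/\tau_I\sim\mathrm{Ga}(a),\qquad t_I=t^0+\sqrt{\tau_I/L}\ \xi_I,$$

with $\xi_I$ as in section 2.1. We have $\mathbb Ew=1$ and $\mathbb E[-\log w]\leqslant\log\mathbb E[1/w]\leqslant2/a$. By (H$_L$),

$$\int K_{T_I}(t,\tau)\,d\rho_I=K_{T_I}+\frac{\mathbb E\|\xi_I\|_{T_I}^2}{2L}+\frac{|T_I|}2\,\mathbb E[-\log w]\leqslant K_{T_I}+\frac d2+1. \tag{3.5}$$

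The law $\mathrm{Ga}(a)$ has density $e^{-a\psi(w)}/(wJ(a))$, where $J(a)=\Gamma(a)e^aa^{-a}$. The function

$$aJ(a)=\int_{\mathbb R}(1+u/a)_+^a\,e^{-u}\,du$$

is nondecreasing. Hence $J(b)/J(a)\leqslant a/b$ whenever $b\leqslant a$.

Put $b=\zeta\nu/2$ and $Z=\hat\tau_I/\tau^0$. Under $\Pi_{m,I}$, the variable $Zw$ has law $\mathrm{Ga}(b)$. Under $\rho_I$, $\mathbb E\psi(Zw)=\psi(Z)+\mathbb E\psi(w)$. So the divergence between the two laws of $w$ is

$$\log\frac{J(b)}{J(a)}-(a-b)\,\mathbb E\psi(w)+b\psi(Z)\leqslant\log\frac ab+b\psi(Z).$$

The divergence between the two conditional Gaussian laws of $t_I$, averaged over $w$, is at most

$$\frac d2\log\frac L\zeta+\zeta\,\frac{\|\hat t_I-t^0\|_{H_I}^2}{2\tau^0}.$$

Since $a/b\leqslant2L(1+d)/\zeta$ and $1+d\leqslant2^d$, we obtain

$$\mathcal K(\rho_I,\Pi_{m,I})\leqslant(d+1)\log\frac{2L}\zeta+\zeta F_I,\qquad F_I=\frac{\|\hat t_I-t^0\|_{H_I}^2}{2\tau^0}+\frac\nu2\psi(Z). \tag{3.6}$$

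Let $\mathbb E_0$ denote expectation when the pilot is generated with the parameters $(s_m,\sigma_m)$. Under this law the $F_I$ are independent. Moreover $\|\hat t_I-t^0\|_{H_I}^2/\tau^0\sim\chi^2(d)$ is independent of $Z\sim\mathrm{Ga}(\nu/2)$. Thus

$$\mathbb E_0e^{F_I/2}=2^{d/2}\,\frac{J(\nu/4)}{J(\nu/2)}\leqslant2^{d+1}.$$

The variational inequality now gives, under the true law,

$$\mathbb E\sum_IF_I\leqslant2K_H+2\log\mathbb E_0e^{\sum_IF_I/2}\leqslant2K_H+2D_m .$$

Insert this bound, (3.5) and (3.6) in (3.4), and use $\zeta/\eta=\epsilon$. $\square$

To prove the theorem, apply lemma 5 conditionally to each pair, then lemma 6, and sum over the at most two splits.

In the R schemes, $\kappa=1$ and $\omega=0$ for every pair, and the losses of the pairs add up to $2\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})$. Summed over the splits, $K_T$ equals $2B_m$ and $K_H$ is at most $2B_m$. This proves (2.3).

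In the N schemes, $\kappa\leqslant\sqrt{\gamma_0}$, the $\omega$'s add up to $\Omega(\sigma)$, and the losses add up to $\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})$. Summed over the splits, $K_T$ and $K_H$ both equal $B_m$. This proves (2.4).

Finally, $\sigma_m$ is constant on each set $\{2j-1,2j\}$. Minimizing over this constant value shows that the set contributes to $B_m$ at least

$$\log\frac{\sigma_{2j-1}+\sigma_{2j}}{2\sqrt{\sigma_{2j-1}\sigma_{2j}}}=\log\Big(1+\frac\omega2\Big)\geqslant\frac\omega{2+\omega}\geqslant\frac\omega{2\sqrt{\gamma_0}} .$$

Hence $\Omega(\sigma)\leqslant2\sqrt{\gamma_0}\,B_m$. $\square$

### 3.2. Proof of corollary 2

We have

$$\sum_me^{-D_m}\leqslant a\sum_{k\geqslant0,\ d\geqslant1}(1+d)^be^{-2^k(1+d)}<\infty,$$

which determines $\Delta$. Hypothesis (H$_2$) holds, so theorem 1 gives the first inequality, for (N2) as well as for (R2).

Let $\varrho$ be the risk of $(\hat s_m,\hat\sigma_m)$. Since this pair belongs to the model, $\varrho\geqslant B_m$. The two estimators are independent and $\mathbb E\hat\sigma_{m,i}\leqslant\sigma_{m,i}$. With $u_i=\sigma_i/\sigma_{m,i}$, Jensen's inequality therefore gives

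$$2\varrho\geqslant\sum_i\frac{\mathbb E(s_i-\hat s_{m,i})^2}{\sigma_{m,i}}\geqslant\sum_i(\pi_m)_{ii}\,u_i .$$

Now $u\geqslant1/2-3\psi(u)$ for all $u>0$. Also $0\leqslant(\pi_m)_{ii}\leqslant1$, $\operatorname{tr}\pi_m\geqslant D_m/2$ and $\sum_i\psi(u_i)\leqslant2B_m$. Hence $2\varrho\geqslant D_m/4-6B_m$, and so $B_m+D_m\leqslant33\varrho$. $\square$

### 3.3. Proof of proposition 3

*(a)* Let $n=4\lceil g^3\rceil$ and $b=\frac12\log n$. For $j\leqslant n/4$, take the partition formed by $\{4j-3,\dots,4j\}$ and the at most two remaining intervals. The mean is constant on each block and the weight is $\log n$.

Let $\mathbb P_0$ correspond to $s=0$ and $\sigma\equiv1$, where $\mathcal R\leqslant C\log n$. We may assume that the ratio in the statement is at most $\sqrt g$ at this point. Then $\sum_i\mathbb P_0(\hat\sigma_i>2)\leqslant C\sqrt g\log n$, so some $j$ satisfies

$$\mathbb P_0(\hat\sigma_{4j}>2)\leqslant C\sqrt g\,\frac{\log n}n .$$

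Let $\mathbb P_1$ be obtained from $\mathbb P_0$ by setting $\sigma_{4j-1}=b$ and $\sigma_{4j}=gb$. For these parameters and large $g$, we have $\gamma_0=g$, $\sigma^*/\sigma_*\leqslant2g\log g$ and

$$\mathcal R\leqslant\tfrac32\log(gb)+6+\log n\leqslant C\log n .$$

The event $\mathcal A=\{Y_{4j-1}^2\leqslant b,\ Y_{4j}^2\leqslant b\}$ has $\mathbb P_1(\mathcal A)\geqslant c/\sqrt g$. On $\mathcal A$, $d\mathbb P_1/d\mathbb P_0\leqslant e^b=\sqrt n$. For large $g$ it follows that

$$\mathbb P_1(\hat\sigma_{4j}\leqslant2)\geqslant\frac c{\sqrt g}-\frac{C\sqrt g\log n}{\sqrt n}\geqslant\frac c{2\sqrt g}.$$

When $\hat\sigma_{4j}\leqslant2$, the loss is at least $\psi(gb/2)/2\geqslant gb/8$. The risk under $\mathbb P_1$ is thus at least $c\sqrt g\log n$.

*(b)* Let $\mathbb P_1$ correspond to $s=0$ and $\sigma=(g,1)$. Let $\mathbb P_0$ be the law of the data when $\sigma=(1,1)$, $s_2=0$ and $s_1$ is drawn from $\mathcal N(0,(g-1)/2)$.

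Under both laws, $(Y_1^{[1]}+Y_1^{[2]})/\sqrt2$, $(Y_1^{[1]}-Y_1^{[2]})/\sqrt2$ and the observations located at $2$ are independent. Only the law of the difference changes: it is $\mathcal N(0,g)$ under $\mathbb P_1$ and $\mathcal N(0,1)$ under $\mathbb P_0$. Hence $d\mathbb P_1/d\mathbb P_0\geqslant g^{-1/2}$.

Choose $M>1$ with $\psi(1/M)=4C_0$. Markov's inequality gives $\mathbb P_0(\hat\sigma_1\leqslant M)\geqslant1/2$. For $g\geqslant M$, the risk under $\mathbb P_1$ is therefore at least $\psi(g/M)/(4\sqrt g)$, which proves the lower bound. Taking $\tau=(g,g)$ shows that the bias is at most $\frac12\log g$.

*(c)* Let $n=2k$ with $k\geqslant2$, and take two models of weight $\log2$. The first has the two halves as blocks, with constant means. The second has one block and $E=\mathbb R^k\times\{0\}^k$. Consider two situations.

- The mean is zero, and the variance is $g>1$ on the first half and $1$ on the second. Here $\mathcal R\leqslant5$.
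- The variance is $1$ everywhere, and $s\in E$ has i.i.d. $\mathcal N(0,g-1)$ coordinates on the first half. Here $\mathcal R\leqslant k+2$ for every value of $s$.

The data have the same law in both situations. Let $N$ be the expected number of $i\leqslant k$ such that $\hat\sigma_i\geqslant\sqrt g$. If $F$ existed, we would have

$$\frac{k-N}2\,\psi(\sqrt g)\leqslant5F(g),\qquad \frac N2\,\psi(1/\sqrt g)\leqslant(k+2)F(1).$$

Fix $g$ such that $\psi(1/\sqrt g)>8F(1)$. The second inequality forces $N\leqslant k/2$, and then the first fails for large $k$. $\square$

### 3.4. Proof of proposition 4

Consider the model with $k\leqslant n/4$ blocks and a constant mean on each. It has $D_m=2k$. Approximate $u$ and $v$ on each block by their values at one of its points. Since $\psi(x)\leqslant(x-1)^2/x$,

$$B_m\leqslant\frac n2\Big(\frac{L_1^2}{v_0}k^{-2\alpha_1}+\frac{L_2^2}{v_0^2}k^{-2\alpha_2}\Big).$$

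Moreover $\gamma_0\leqslant1+L_2/v_0$. Apply theorem 1 with $k$ the largest power of two not exceeding $\max(1,n^{1/(2\alpha+1)}/4)$. This gives the upper bound.

The lower bound is the classical hypercube argument. Start from $u=0$ and $v=v_0$, and cut $[0,1]$ into $k=\lfloor n^{1/(2\alpha+1)}\rfloor$ equal intervals. On each interval, add or do not add a tent of height $c_0k^{-\alpha}$ to a function whose exponent is $\alpha$. For small $c_0$, the $2^k$ resulting pairs belong to $\mathcal C$.

For large $n$, two pairs that differ by one tent are at Kullback divergence of order $c_0^2$. The sum of their coordinatewise squared Hellinger distances is of the same order. The loss dominates twice the sum of the coordinatewise squared Hellinger distances, so Assouad's lemma [16, chapter 2] bounds the minimax risk from below by a multiple of $k$. $\square$

## 4. Technical results

If $W$ is exponential and $\Lambda(w)=\int_0^w\lambda$, then $\mathbb EW\,\mathbb E\lambda(W)=\mathbb E\Lambda(W)$. Half the squared norm of a centred isotropic Gaussian vector of $\mathbb R^2$ is exponential, which is the reason for working with pairs. The next lemma extends this identity as an inequality. Its case $\delta=0$ is the "new better than used in expectation" property of reliability theory [4] for a noncentral $\chi^2(2)$ variable.

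**Lemma 7.** *Let $\lambda$ be a bounded, nonnegative, nonincreasing function on $[0,\infty)$, and let $\Lambda(w)=\int_0^w\lambda$. Let $Z\sim\mathcal N(v,\mathrm{diag}(\sigma_1,\sigma_2))$ with $\sigma_1\geqslant\sigma_2$. Put $W=|Z|^2/2$, $\kappa=\sqrt{\sigma_1/\sigma_2}$ and $\delta=\kappa^2-1$. Then*

$$\mathbb EW\ \mathbb E\lambda(W)\leqslant\mathbb E\Lambda(W)+\delta\big(|v|^2+\delta\sigma_2\big)\mathbb E\lambda(W), \tag{4.1}$$

$$\mathbb EW\ \mathbb E\lambda(W)\leqslant C\kappa\,\mathbb E\Lambda(W). \tag{4.2}$$

*Proof.* For (4.1), rescale so that $\sigma_2=1$. Let $\Gamma_k$ be a gamma variable with shape $k+1$ and rate $1$, and put $a_k=\mathbb E\lambda(\Gamma_k)$. The sequence $(a_k)$ is nonincreasing, and

$$\mathbb E\Lambda(\Gamma_k)=\int_0^\infty\lambda(w)\,\mathbb P(\Gamma_k>w)\,dw=a_0+\dots+a_k .$$

Suppose first that $\delta=0$, and put $u=|v|^2/2$. Then $W$ has the law of $\Gamma_N$, where $N$ is an independent Poisson variable with mean $u$. Hence $\mathbb E\lambda(W)=g(u):=\sum_ka_ke^{-u}u^k/k!$. Since $g'(u)=\mathbb E[a_{N+1}-a_N]$, we have $0\leqslant-g'\leqslant g$. Using $\mathbb P(N>k)=\int_0^ue^{-y}y^k/k!\,dy$, we get

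$$\mathbb E\Lambda(W)=\sum_ka_k\,\mathbb P(N\geqslant k)=g(u)+\int_0^ug\geqslant(1+u)g(u).$$

In general, let $\xi$ be standard Gaussian, and put $y=v_1+\sqrt\delta\,\xi$ and $M=(y^2+v_2^2)/2$. We can realize $Z$ so that its conditional law given $\xi$ is $\mathcal N((y,v_2),I_2)$. Then $\mathbb EW=1+\mathbb EM$ and $\mathbb E\lambda(W)=\mathbb Eg(M)$. The isotropic case gives

$$\mathbb EW\,\mathbb E\lambda(W)-\mathbb E\Lambda(W)\leqslant\mathbb E\big[g(M)(\mathbb EM-M)\big].$$

We have $M-\mathbb EM=v_1\sqrt\delta\,\xi+\delta(\xi^2-1)/2$. By Gaussian integration by parts, the right-hand side equals

$$\frac\delta2\,\mathbb E\big[-g'(M)\,y(y+v_1)\big]\leqslant\frac\delta4\,\mathbb E\big[g(M)(3y^2+v_1^2)\big].$$

As $g(M)$ is a nonincreasing function of $y^2$, we have $\mathbb E[g(M)y^2]\leqslant(v_1^2+\delta)\,\mathbb Eg(M)$. This proves (4.1).

For (4.2), note that $\lambda$ is almost everywhere a mixture of indicators of intervals $[0,w]$ with $w\in(0,\infty]$. With $\bar w=\mathbb EW$, it is thus enough to prove

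$$\bar w\,\mathbb P(W\leqslant w)\leqslant C\kappa\,\mathbb E\min(W,w).$$

Since $\mathbb EW^2\leqslant3\bar w^2$, the Paley-Zygmund inequality gives $\mathbb P(W>\bar w/2)\geqslant1/12$. Therefore $\mathbb E\min(W,w)\geqslant\min(w,\bar w/2)/12$, which settles the case $w>\bar w/4$.

Let $w\leqslant\bar w/4$. On the disc $|x|^2\leqslant2w$,

$$|x-v|^2\geqslant|v|^2/2-|x|^2\geqslant\bar w/2-\sigma_1 .$$

On this disc the density of $Z$ is therefore at most $C\kappa\sigma_1^{-1}e^{-\bar w/(4\sigma_1)}\leqslant C\kappa/\bar w$. Hence $\mathbb P(W\leqslant w)\leqslant C\kappa w/\bar w$, as required. $\square$

**Lemma 8.** *With the notation of* (2.1), *let $G_\theta=e^{-z_\theta}+q_\theta$, $0<\beta\leqslant1/2$ and*

$$\Psi=\frac1\beta\log\int G_\theta^\beta\,d\mu-\int\log G_\theta\,d\mu .$$

*For every probability measure $P$ on $\mathbb R^2$,*

$$\int\Psi\,dP\leqslant\frac{C\beta}\epsilon\int h^2(P,P_\theta)\,d\mu .$$

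*Proof.* Fix $x\in\mathbb R^2$, $\theta=(t,\tau)$ and $\theta'=(t',\tau')$. Write $h=h(\theta,\theta')$, $G=G_\theta(x)$, $G'=G_{\theta'}(x)$, $q'=q_{\theta'}$ and $a=e^{-z_{\theta'}(x)}$.

*Step 1: two Lipschitz bounds.* We claim that

$$\big|e^{-z_\theta(x)/4}-e^{-z_{\theta'}(x)/4}\big|\leqslant Ch,\qquad \big|\sqrt{q_\theta}-\sqrt{q_{\theta'}}\big|\leqslant h . \tag{4.3}$$

The second bound follows from Minkowski's inequality. The first is obvious if $h\geqslant1/2$. Otherwise, the formula

$$1-h^2=\frac{2\sqrt{\tau\tau'}}{\tau+\tau'}\exp\Big(-\frac{|t-t'|^2}{4(\tau+\tau')}\Big)$$

gives $|\log(\tau/\tau')|\leqslant Ch$ and $|t-t'|\leqslant Ch\sqrt\tau$. The derivatives of $e^{-z_\theta(x)/4}$ with respect to $t$ and to $\log\tau$ are bounded by $\tau^{-1/2}$ and $1$. Changing first $t$ and then $\tau$ proves the claim.

By (4.3), $G-G'\leqslant C(ha^{3/4}+h\sqrt{q'}+h^2)$. Since $a\leqslant G'$,

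$$y:=\Big(\frac G{G'}-1\Big)_+\leqslant C\Big(\frac h{G'^{1/4}}+\frac{h\sqrt{q'}}{G'}+\frac{h^2}{G'}\Big).$$

It follows that $\min(y^2,\sqrt y)\leqslant C\,\Phi_{\theta,\theta'}(x)$, where

$$\Phi_{\theta,\theta'}=\frac{h^2}{\sqrt{G'}}+\frac{h^2q'}{G'^2}+\min\Big(\frac{h^4}{G'^2},\frac h{\sqrt{G'}}\Big).$$

*Step 2: symmetrization.* Jensen's inequality gives $\Psi\leqslant\beta^{-1}\log\iint(G/G')^\beta\,d\mu\,d\mu$. By symmetry, $(G/G')^\beta$ may be replaced by $\cosh(\beta\log(G/G'))$. We use $\log u\leqslant u-1$ and $\cosh(\beta u)-1\leqslant4\beta^2(\cosh(u/2)-1)$. When $G\geqslant G'$,

$$2\Big(\cosh\Big(\frac12\log\frac G{G'}\Big)-1\Big)=\frac{(\sqrt{1+y}-1)^2}{\sqrt{1+y}}\leqslant\min(y^2,\sqrt y).$$

Using symmetry again, we obtain

$$\Psi(x)\leqslant C\beta\int\Phi_{\theta'}(x)\,d\mu(\theta'),\qquad\text{where }\ \Phi_{\theta'}=\int\Phi_{\theta,\theta'}\,d\mu(\theta). \tag{4.4}$$

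*Step 3: integration.* Under $P_{\theta'}$, the variable $a$ is uniform on $(0,1)$, and $G'=a+q'$. The three terms of $\Phi_{\theta,\theta'}$ therefore have expectations at most $2h^2$, $h^2$ and $3h^2$.

For a uniform bound, use $G'\geqslant q'$, $q'\leqslant1$ and $\int h^2\,d\mu(\theta)=q'/\epsilon$. They give

$$\Phi_{\theta'}(x)\leqslant\int\Big(\frac{2h^2}{q'}+\frac h{\sqrt{q'}}\Big)d\mu(\theta)\leqslant\frac3\epsilon .$$

Finally, $dP\leqslant2\,dP_{\theta'}+2(\sqrt{dP}-\sqrt{dP_{\theta'}})^2$, so that

$$\int\Phi_{\theta'}\,dP\leqslant12\int h^2(\theta,\theta')\,d\mu(\theta)+\frac{12}\epsilon\,h^2(P,P_{\theta'}).$$

Integrate over $\theta'$, use $\iint h^2\,d\mu\,d\mu\leqslant4\int h^2(P,P_\theta)\,d\mu$, and conclude with (4.4). $\square$
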